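\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumptions}

\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}
\def\f{\varphi}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Fano bundles with base points]{Fano bundles with base points and Fano manifolds without smooth fundamental divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
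We show that the variety of lines of a general Veronese double cone of large dimension is a Fano manifold of Picard number one. Its universal bundle is a stable rank two Fano bundle whose nef cone is not induced from a Grassmannian. This solves a problem of Mu\~noz, Occhetta and Sol\'a Conde. The same construction gives, in every index, Fano manifolds of Picard number one with no smooth fundamental divisor. In particular, there is a Fano manifold of dimension $22$ whose Picard group is generated by the anticanonical class and whose anticanonical divisors are all singular.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Very few indecomposable rank two bundles are known on Fano manifolds of Picard number one and large dimension, and on projective spaces of large dimension none are expected. The most accessible ones are the \emph{Fano bundles}, those $\cE$ for which $\P(\cE)$ is a Fano manifold. They are classified on projective spaces and quadrics (see \cite{APW} and its references). On threefolds of Picard number one the classification has been extended to weak Fano bundles \cite{FHI}.

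Building on \cite{MOS1}, Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS2} classified the indecomposable rank two Fano bundles on Fano manifolds $X$ with $H^2(X,\Z)\cong H^4(X,\Z)\cong\Z$. They observed that every bundle in their list comes from a Grassmannian of lines together with its nef cone:
\begin{itemize}
\item[$(*)$] there is a finite map $\psi:X\to\G(1,N)$ such that the pull-back of the universal quotient bundle $\cQ$ is a twist of $\cE$, and $\psi^*\Nef(\P(\cQ))=\Nef(\P(\cE))$.
\end{itemize}
After \cite[Corollary~1.2]{MOS2} they asked whether $(*)$ can fail when one only assumes that $X$ has Picard number one. We show that it fails already for the next value of the fourth Betti number.

\begin{thm}\label{thm:bundle}
For every even $n\geq 24$ there is an $n$-dimensional Fano manifold $X$ with $H^2(X,\Z)\cong\Z$ and $H^4(X,\Z)\cong\Z^2$, carrying a stable rank two Fano bundle $\cE$ which is nef, not ample, and not globally generated. The pair $(X,\cE)$ does not satisfy $(*)$.
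\end{thm}

The construction also bears on an older question. Let $X$ be a Fano $n$-fold of index $i$ and write $-K_X=iH_X$. The members of $|H_X|$ are called \emph{fundamental divisors}. The classification of Fano manifolds with $i\geq n-2$ rests on the existence of a smooth one, proved by Shokurov, Fujita and Mella \cite{Sh,Fu,Me}. A smooth fundamental divisor also exists on every smooth Fano weighted complete intersection \cite{PST}. H\"oring and Voisin \cite{HV} noticed that there is none on the product of two del Pezzo surfaces of degree one, which has Picard number $18$. Fourfolds were studied further in \cite{He,HS}. We know of no previous example of Picard number one.

\begin{thm}\label{thm:divisor}
For all positive integers $i$ and $g$ there is a Fano manifold $X$ of Picard number one, index $i$ and dimension $2i+12g^2+12g-4$ such that $|H_X|$ is not empty and all its members are singular. The singularities of a general member are finitely many ordinary double points.
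\end{thm}

Taking $i=g=1$ we see that Shokurov's theorem does not extend to prime Fano manifolds of higher dimension.

\begin{cor}\label{cor:elephant}
There is a Fano manifold $X$ of dimension $22$ with $\Pic(X)=\Z K_X$ on which every anticanonical divisor is singular. A general one has exactly $(5^{13}-5)/2$ ordinary double points.
\end{cor}

We obtain nothing new on the splitting problem for projective spaces, and we do not classify Fano bundles when $b_4(X)>1$. Nor do we know whether the dimensions $22$ and $24$ are the smallest possible.

In both theorems $X$ is the variety of lines of a general hypersurface of degree $2b$ in $\P(1^m,2,b)$, with $b$ odd. Lines on these \emph{Veronese double cones} have been considered before. For $m=b=3$ our variety is the surface studied by Tikhomirov \cite{Ti}, and the lines through a general point were studied in every dimension by Hwang and Kim \cite{HK}. Fano manifolds of Picard number one are also known to arise as varieties of lines of ordinary complete intersections \cite{DM}, but there the universal bundle is globally generated. In our case the linear forms of the double cone have a base point, and the lines through it form a submanifold $B\subset X$ of half the dimension of $X$. Both $\cE$ and $\det\cE$ fail to be generated exactly along $B$. The passage from a base locus of this size to singular divisors is the mechanism seen in \cite{HV,HS}; compare \cite{DH}.

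Section \ref{sec:setup} describes the parametrized lines and proves that they are unobstructed. In Section \ref{sec:lines} we construct $X$ and compute its invariants. Theorem \ref{thm:bundle} is proved in Section \ref{sec:bundle}, and Theorem \ref{thm:divisor} and its corollary in Section \ref{sec:divisor}.

\subsection{Notation}
We work over $\C$ and use Grothendieck's convention for $\P(\cE)$. We fix a two-dimensional vector space $U$ and write $S_k=S^kU^\vee$ for the space of binary forms of degree $k$. The group $\GL(U)$ acts on $S_k$ by substitution. Linear functions on $S_k$ are given \emph{weight} $k$, which is their weight for the action of the scalars.

\section{Setup and preliminary results}\label{sec:setup}

\begin{ass}\label{ass:setup}
We fix integers $g\geq1$ and $m\geq 2g+6$, and set $b:=2g+1$. We denote by $\cP$ the affine space of polynomials
$$
F(x,z)=z^b+f_2(x)z^{b-1}+\dots+f_{2b}(x),
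$$
where $f_k$ is a form of degree $k$ in $x=(x_1,\dots,x_m)$. We take a general $F\in\cP$ and set
$$
V:=\{y^2=F(x,z)\}\subset\P(1^m,2,b).
$$
The derivatives of $F$ with respect to $x_j$ and $z$ are denoted by $F_j$ and $F_z$.
\end{ass}

Thus $\dim V=m$. For $g=1$, $V$ is a del Pezzo manifold of degree one. Parametrized lines in $V$ are the solutions of its equation in binary forms. Accordingly, we set $A:=S_1^{\oplus m}\oplus S_2\oplus S_b$ and
$$
\Phi:A\to S_{2b},\quad \Phi(x,z,y)=y^2-F(x,z),\qquad Z:=\Phi^{-1}(0).
$$
Given $\f=(x,z,y)\in A$, we regard $x$ as a linear map $U\to\C^m$.

\begin{lem}\label{lem:types}
For any $F\in\cP$, each $\f=(x,z,y)\in Z$ is of exactly one of the following types:
\begin{itemize}
\item[(I)] $x$ has rank two;
\item[(II)] $x$ has rank one and $z$ does not vanish on $\ker x$;
\item[(III)] $\f=(p\ell,\zeta\ell^2,\eta\ell^b)$ with $0\neq\ell\in S_1$, $p\in\C^m$, $\zeta,\eta\in\C$ and $\eta^2=F(p,\zeta)$.
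\end{itemize}
\end{lem}

\begin{proof}
The types are clearly disjoint. Suppose that $x$ has rank at most one. Choose $0\neq w\in\ker x$, and if $x=0$ choose it so that $z(w)=0$. Let $\ell,u$ be a basis of $S_1$ with $\ell(w)=0$, so that $x=p\ell$. If $z$ has degree $a>0$ in $u$, then $F(x,z)$ has degree $ab$ in $u$. Since $F(x,z)$ is a square and $b$ is odd, we get $a=2$. Hence $z(w)\neq0$, so $x\neq0$ and $\f$ is of type (II). Otherwise $z$, and therefore $y^2$, does not involve $u$, and $\f$ is of type (III).
\end{proof}

Let $A^\circ\subset A$ be the open set of triples whose components have no common zero in $U\setminus\{0\}$. Then $Z^\circ:=Z\cap A^\circ$ consists of the points of types (I) and (II).

\begin{lem}\label{lem:normal}
Let $F\in\cP$, let $\f\in Z$ be of type {\rm(II)}, and write $x=p\ell$. There is a unique $u\in S_1$, independent of $\ell$, such that after setting $\ell=1$ we have
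\begin{equation}\label{eq:normal}
x=p,\qquad z=u^2+\gamma,\qquad y=u\,h(z),
\end{equation}
with $\gamma\in\C$ and $h$ monic of degree $g$. Conversely, a triple of this form lies in $Z$ if and only if
\begin{equation}\label{eq:B}
F(p,z)=(z-\gamma)\,h(z)^2\quad\mbox{in }\C[z].
\end{equation}
Moreover $\GL(U)$ acts on $Z^\circ$ with trivial stabilizers.
\end{lem}

\begin{proof}
Completing the square gives $z=u^2+\gamma\ell^2$, with $u$ unique up to sign. Then $y^2=F(p,z)$ is an even monic polynomial of degree $2b$ in $u$. So $y$ is even or odd, and it is odd because its degree is $b$. Thus $y=\pm u\,h(z)$ with $h$ monic, and exactly one choice of $u$ gives the plus sign. The converse is immediate.

An element of $\GL(U)$ fixing $\f$ fixes $\ell$, and by uniqueness it fixes $u$. For points of type (I), the forms $x_j$ already span $S_1$.
\end{proof}

\begin{notn}\label{notn:B}
Let $\widehat B$ be the scheme of triples $\beta=(p,\gamma,h)$ satisfying (\ref{eq:B}), with $p\neq0$. Rescaling $\ell$ gives a free action of $\C^*$ on $\widehat B$. The weight of $p$ is $1$, that of $\gamma$ is $2$, and that of the coefficient of $z^{g-k}$ in $h$ is $2k$. We set $B':=\widehat B/\C^*$. By Lemma \ref{lem:normal}, the points of $B'$ correspond bijectively to the orbits of type (II).

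For $\beta\in\widehat B$, both $F(p,z)$ and $F_z(p,z)$ are divisible by $h$. By Euler's formula so is $\sum p_jF_j(p,z)=2bF(p,z)-2zF_z(p,z)$. Hence we have a linear map
$$
\nu_\beta:\C^m/\C p\longrightarrow \C[z]/(h),\qquad v\longmapsto\sum_j v_jF_j(p,z).
$$
\end{notn}

\begin{lem}\label{lem:general}
Under Assumptions \ref{ass:setup}:
\begin{enumerate}
\item $B'$ is nonempty, smooth and projective, of pure dimension $m-g-1$, and the map $\rho:B'\to\P^{m-1}$ given by $p$ is finite;
\item $\nu_\beta$ is surjective for every $\beta\in\widehat B$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition (\ref{eq:B}) consists of $b$ weighted homogeneous equations in $m+1+g$ variables. Its solutions therefore form a cone of dimension at least $m-g$. If $p=0$ then $z^b=(z-\gamma)h^2$, so $\gamma=0$ and $h=z^g$, which is the vertex. Hence $B'$ is nonempty and projective, and $\rho$ is finite. For fixed $p\neq0$, the polynomial $F(p,z)$ runs through all monic polynomials of degree $b$ as $F$ varies. So the total space of the schemes $\widehat B$ over $\cP$ is smooth of the expected dimension, and (1) follows by generic smoothness.

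For (2), fix any triple $\beta=(p,\gamma,h)$ with $p\neq0$, and take coordinates in which $p=(1,0,\dots,0)$. The polynomials
$$
F(p,z)-z^b,\quad F_2(p,z),\ \dots,\ F_m(p,z)
$$
involve disjoint sets of coefficients of $F$, and each is an arbitrary polynomial of degree less than $b$. Equation (\ref{eq:B}) imposes $b$ conditions on the first. The others give $\nu_\beta$, which is an arbitrary $g\times(m-1)$ matrix, and the matrices of rank less than $g$ have codimension $m-g$. Thus the $F$ for which $\beta\in\widehat B$ and $\nu_\beta$ is not surjective form a subset of $\cP$ of codimension $b+m-g=m+g+1$. This subset depends only on the $\C^*$-orbit of $\beta$, and these orbits form a variety of dimension $m+g$. A general $F$ lies in none of these subsets.
\end{proof}

\begin{prop}\label{prop:smooth}
Under Assumptions \ref{ass:setup}, the differential of $\Phi$ is surjective at every point of $Z^\circ$. In particular $Z^\circ$ is smooth of dimension $2m-2g+2$.
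\end{prop}

\begin{proof}
Let $\cP^\circ\subset\cP$ be a dense open set on which Lemma \ref{lem:general}(2) holds. Consider
$$
\widetilde\Phi:\cP^\circ\times A^\circ\to S_{2b},\qquad (F,\f)\mapsto y^2-F(x,z).
$$
By generic smoothness it suffices to prove that $\widetilde\Phi$ is a submersion along its zero set. If $\f$ is of type (I), then varying $f_{2b}$ already gives all of $S_{2b}$.

Let $\f$ be of type (II), written as in (\ref{eq:normal}). Varying $y$ gives the subspace $yS_b$. The quotient $S_{2b}/yS_b$ is identified with $\C[u]/(u\,h(z))$, and has basis
$$
1,z,\dots,z^g,\qquad u,uz,\dots,uz^{g-1}.
$$
Since $p\neq0$ and $g<b$, varying $F$ gives $1,z,\dots,z^g$. Varying $x$ in the direction $vu$, with $v\in\C^m$, gives $-u\sum v_jF_j(p,z)$. As $\nu_\beta$ is surjective, this yields the rest of the basis.

Finally, $\dim A-\dim S_{2b}=(2m+b+4)-(2b+1)=2m-2g+2$.
\end{proof}

\section{The variety of lines}\label{sec:lines}

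We will use two facts on a local complete intersection $W$ of pure dimension.
\begin{itemize}
\item[(a)] If $W$ is smooth outside a closed subset of codimension at least four, then its local rings are factorial \cite[Exp.~XI, Cor.~3.14]{Gr}.
\item[(b)] If $T\subset W$ is closed of codimension at least $c$, then $H^j_T(W,\Z)=0$ for $j<c$. This holds because the rectified homotopical depth of $W$ equals its dimension \cite{HL}.
\end{itemize}

\begin{lem}\label{lem:cone}
The scheme $Z$ is a normal irreducible complete intersection, and $Z\setminus Z^\circ$ has codimension at least $m-2g\geq6$ in $Z$. The ring $\C[Z]$ is factorial, and $H^j(Z^\circ,\Z)=0$ for $1\leq j\leq 4$.
\end{lem}

\begin{proof}
Every component of $Z$ has dimension at least $2m-2g+2$. A point of type (III) is determined by the class of $\ell$ in $\P^1$ and a point of the affine cone over $V$. Hence $\dim(Z\setminus Z^\circ)\leq m+2$. By Proposition \ref{prop:smooth}, $Z$ is then a complete intersection which is smooth outside a subset of codimension at least $m-2g$. In particular it is normal. Being a cone it is contractible, hence connected and irreducible.

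The class group of a normal positively graded $\C$-algebra equals that of its localization at the vertex \cite[Cor.~10.3]{Fo}. So $\C[Z]$ is factorial by (a). The last assertion follows from (b) and the contractibility of $Z$.
\end{proof}

Let $R_k\subset\C[Z]$ be the space of functions $s$ with $s(\f\circ\sigma)=(\det\sigma)^ks(\f)$ for all $\sigma\in\GL(U)$. These are the $\SL(U)$-invariants of weight $2k$. The \emph{variety of lines} of $V$ is the projective variety
$$
X:=\Proj\bigoplus_{k\geq0}R_k .
$$

\begin{lem}\label{lem:quotient}
The semistable locus of $Z$ is $Z^\circ$, and $Z^\circ\to X$ is a principal $\GL(U)$-bundle.
\end{lem}

\begin{proof}
At a point of type (I) some $2\times2$ minor of $x$ is nonzero. At a point of type (II) the resultant of $z$ and some $x_j$ is nonzero. So these points are semistable. A point of type (III) is fixed by all the maps $(\ell,u)\mapsto(\ell,\lambda u)$, so every element of $R_k$, $k>0$, vanishes at it. By Lemma \ref{lem:normal} the stabilizers on $Z^\circ$ are trivial. Hence all orbits are closed in $Z^\circ$, and the quotient map is a principal bundle by Luna's slice theorem \cite{Lu}.
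\end{proof}

Let $\cE$ be the rank two bundle on $X$ associated with the representation $S_1$, and set $H_X:=\det\cE$. Sections of $S^k\cE$ are the equivariant maps $Z^\circ\to S_k$. In particular $x_j$, $z$ and $y$ are sections of $\cE$, $S^2\cE$ and $S^b\cE$, respectively.

\begin{prop}\label{prop:X}
Under Assumptions \ref{ass:setup}:
\begin{enumerate}
\item $X$ is a connected projective manifold of dimension $n=2(m-g-1)$;
\item $H_X$ is ample and $\Pic(X)=\Z H_X$;
\item $-K_X=(m-6g^2-7g+1)H_X$;
\item $H^2(X,\Z)\cong\Z$ and $H^4(X,\Z)\cong\Z^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (1) follows from Proposition \ref{prop:smooth} and Lemmas \ref{lem:cone} and \ref{lem:quotient}.

By Lemma \ref{lem:cone}, $\Pic(Z^\circ)=0$ and $\cO(Z^\circ)=\C[Z]$, and the units of this graded domain are constant. A line bundle on $X$ is therefore the same as a linearization of $\cO_{Z^\circ}$, that is, a character of $\GL(U)$. Thus $\Pic(X)=\Z H_X$ and $H^0(X,kH_X)=R_k$. By the definition of $X$, $H_X$ is ample.

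The tangent bundle of $Z^\circ$ descends to a bundle $\cT$ on $X$. By Lemma \ref{lem:quotient} and Proposition \ref{prop:smooth} there are exact sequences
$$
0\to\cE\otimes\cE^\vee\to\cT\to T_X\to0,\qquad
0\to\cT\to\cE^{\oplus m}\oplus S^2\cE\oplus S^b\cE\to S^{2b}\cE\to0 .
$$
Since $\det S^k\cE=\binom{k+1}{2}H_X$, the coefficient of $H_X$ in $-K_X$ is
$$
m+3+\binom{b+1}{2}-\binom{2b+1}{2}=m+3-(2g+1)(3g+2),
$$
which gives (3).

Finally, up to homotopy $X$ fibers over the classifying space of $\GL(U)$ with fiber $Z^\circ$. By Lemma \ref{lem:cone} and the Serre spectral sequence, the map $\Z[c_1,c_2]\to H^*(X,\Z)$ is bijective in degrees at most four.
\end{proof}

\begin{lem}\label{lem:sections}
With the same notation:
\begin{enumerate}
\item $H^0(X,\cE(-H_X))=0$;
\item $H^0(X,\cE)$ has basis $x_1,\dots,x_m$;
\item $H^0(X,H_X)$ has basis $x_j\wedge x_k$, $1\leq j<k\leq m$.
\end{enumerate}
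\end{lem}

\begin{proof}
By Lemma \ref{lem:cone}, equivariant maps defined on $Z^\circ$ extend to $Z$. In the three cases their components are elements of $\C[Z]$ of weight $-1$, $1$ and $2$, respectively. This proves (1).

The equations of $Z$ have weight $2b\geq6$, so $\C[Z]$ agrees with $\C[A]$ in weights one and two. As representations of $\SL(U)$, these two graded pieces are
$$
\C^m\otimes U\qquad\mbox{and}\qquad
(S^2\C^m\otimes S^2U)\oplus{\textstyle\bigwedge^2}\C^m\oplus S^2U .
$$
Items (2) and (3) follow by Schur's lemma.
\end{proof}

\section{Rank two Fano bundles with base points}\label{sec:bundle}

Let $\pi:Y=\P(\cE)\to X$ be the projection, let $L$ be the tautological divisor, and set $H:=\pi^*H_X$. We write $i:=m-6g^2-7g+1$, so that $-K_X=iH_X$.

\begin{prop}\label{prop:nef}
The bundle $\cE$ is stable and is not globally generated. The cone $\Nef(Y)$ is spanned by $H$ and $L$. Moreover $\cE$ is a Fano bundle if and only if $i\geq2$.
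\end{prop}

\begin{proof}
Since $\det\cE$ is the ample generator of $\Pic(X)$, stability is equivalent to Lemma \ref{lem:sections}(1). By Lemma \ref{lem:sections}(2), at a point of type (II) the global sections of $\cE$ span only a line in the fiber. Such points exist by Lemma \ref{lem:general}(1).

By the definition of $Z^\circ$, the sections $x_j$, $z$, $y$ of $L$, $2L$, $bL$ have no common zero on $Y$. They define a morphism $\pi':Y\to V$ with $\pi'^*\cO_V(2b)=2bL$, so $L$ is nef. As $\dim Y=2m-2g-1>m=\dim V$, it is not ample. Since $Y$ has Picard number two, $H$ and $L$ span its nef cone. The last assertion follows from $-K_Y=2L+(i-1)H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
Take $g=1$ and $m=n/2+2\geq14$. Then $X$ has dimension $n$ and index $i=m-12\geq2$. By Propositions \ref{prop:X} and \ref{prop:nef}, only the failure of $(*)$ remains to be checked.

Let $\psi:X\to\G(1,N)$ be a finite map with $\psi^*\cQ\cong\cE(kH_X)$. This bundle is globally generated, so $k\neq0$. It is also nef, so $k\geq1$. The cone $\Nef(\P(\cQ))$ is spanned by the tautological class and the Pl\"ucker class. Their pull-backs are $L+kH$ and $(2k+1)H$, and the cone they span does not contain the nef class $L$.
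\end{proof}

\section{Singularities of the fundamental divisors}\label{sec:divisor}

By Lemma \ref{lem:sections}(3), the sections of $H_X$ correspond to skew-symmetric forms $\omega$ on $\C^m$. In a fixed basis $\ell,u$ of $S_1$, the section attached to $\omega$ is the function
$$
s_\omega(\f)=\omega(p,q),\qquad\mbox{where } x=p\ell+qu .
$$
Let $B\subset X$ be the base scheme of $|H_X|$. Its points are the orbits of type (II). Hence (\ref{eq:normal}) defines a bijective morphism $B'\to B$, and $B$ has pure dimension $m-g-1=n/2$.

\begin{lem}\label{lem:differential}
Let $\f$ be as in {\rm(\ref{eq:normal})}, and set $\beta=(p,\gamma,h)$. Then the differential of $s_\omega$ at $\f\in Z^\circ$ is zero if and only if $\omega(p,\cdot)$ vanishes on $\ker\nu_\beta$.
\end{lem}

\begin{proof}
A tangent vector to $Z^\circ$ at $\f$ is a triple $(\dot x,\dot z,\dot y)\in A$ with
\begin{equation}\label{eq:tangent}
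2y\dot y=F_z(p,z)\,\dot z+\sum_jF_j(p,z)\,\dot x_j .
\end{equation}
Write $\dot x=w\ell+vu$ with $w,v\in\C^m$. The derivative of $s_\omega$ along this vector is $\omega(p,v)$. So it is enough to show that the classes modulo $p$ of the vectors $v$ which occur are exactly the elements of $\ker\nu_\beta$.

Set $\ell=1$. Both $y$ and $F_z(p,z)$ are divisible by $h(z)$. By (\ref{eq:tangent}), so is
$$
\sum w_jF_j(p,z)+u\sum v_jF_j(p,z).
$$
Since $1,u$ is a basis of $\C[u]$ over $\C[z]$, we get $\nu_\beta(v)=0$. Conversely, suppose that $\sum v_jF_j(p,z)=h(z)k(z)$. Then $\deg k\leq b-1-g=g$, so $k(z)$ has degree less than $b$ in $u$. The triple $(vu,0,k(z)/2)$ then lies in $A$ and satisfies (\ref{eq:tangent}).
\end{proof}

\begin{prop}\label{prop:conormal}
The scheme $B$ is smooth and isomorphic to $B'$. The twisted conormal bundle $\cN:=N_{B/X}^\vee(H_X)$ has rank $\dim B$ and fits into an exact sequence
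\begin{equation}\label{eq:conormal}
0\to\bigoplus_{k=0}^{g-1}\rho^*\cO_{\P^{m-1}}(2k+2-2b)\longrightarrow\rho^*\Omega_{\P^{m-1}}(2)\longrightarrow\cN\to0 .
\end{equation}
Its top Chern class has positive degree.
\end{prop}

\begin{proof}
As $\omega$ varies, $\omega(p,\cdot)$ runs through all linear forms on $\C^m/\C p$. By Lemmas \ref{lem:differential} and \ref{lem:general}(2), the differentials of the sections of $H_X$ at a point of $B$ span a space of dimension $\dim\ker\nu_\beta=m-1-g=n/2$. So the Zariski tangent spaces of $B$ have dimension $n/2$, and $B$ is smooth. The bijective morphism $B'\to B$ of smooth projective varieties is then an isomorphism.

Use the basis $1,z,\dots,z^{g-1}$ of $\C[z]/(h)$. The coefficient of $z^k$ in the remainder of $F_j(p,z)$ modulo $h$ is a function on $\widehat B$ of weight $2b-1-2k$. Hence the maps $\nu_\beta$ define a surjection
$$
\nu:\rho^*T_{\P^{m-1}}(-1)\longrightarrow\bigoplus_{k=0}^{g-1}\rho^*\cO_{\P^{m-1}}(2b-1-2k).
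$$
Dualizing and twisting by $\rho^*\cO(1)$ gives a sequence of the form (\ref{eq:conormal}), with third term $\cN':=(\ker\nu)^\vee\otimes\rho^*\cO(1)$. Both $\cN'$ and $\cN$ are quotients of the trivial bundle of skew-symmetric forms, by $\omega\mapsto\omega(p,\cdot)$ and $\omega\mapsto ds_\omega$, respectively. The two kernels coincide by Lemma \ref{lem:differential}, so $\cN'\cong\cN$.

Let $t:=c_1(\rho^*\cO(1))$. This class is ample because $\rho$ is finite. From (\ref{eq:conormal}) we get
\begin{equation}\label{eq:chern}
c(\cN)=\rho^*c\big(\Omega_{\P^{m-1}}(2)\big)\prod_{k=0}^{g-1}\big(1-(2b-2-2k)t\big)^{-1}.
\end{equation}
The first factor is a polynomial in $t$ with constant term $1$ and nonnegative coefficients, since $\Omega_{\P^{m-1}}(2)$ is globally generated. Each remaining factor is a power series with positive coefficients. So $c_{n/2}(\cN)$ is a positive multiple of $t^{n/2}$.
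\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divisor}]
Take $m=i+6g^2+7g-1$, which is at least $2g+6$. By Proposition \ref{prop:X}, $X$ is a Fano manifold of Picard number one, index $i$ and dimension $2i+12g^2+12g-4$. By Lemma \ref{lem:sections}, $|H_X|$ is not empty.

Any $D=\{s_\omega=0\}\in|H_X|$ contains $B$. Its singular points on $B$ are the zeros of $ds_\omega\in H^0(B,\cN)$. Since the top Chern class of $\cN$ is nonzero, this section has a zero, and $D$ is singular.

Now let $\omega$ be general. By Bertini's theorem $D$ is smooth outside $B$. The sections $ds_\omega$ generate $\cN$, so a general one has finitely many zeros, all of them simple. At such a zero choose analytic coordinates $(\xi,\eta)\in\C^{n/2}\times\C^{n/2}$ with $B=\{\eta=0\}$. The Hessian matrix of a local equation of $D$ has the form
$$
\begin{pmatrix}0&M\\ M^{T}&*\end{pmatrix},
$$
where $M$ is the derivative of the section $ds_\omega$ along $B$. As $M$ is invertible, so is the Hessian. Hence $D$ has exactly $\deg c_{n/2}(\cN)$ singular points, and they are ordinary double points.
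\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:elephant}]
Let $g=1$. Then $B'$ is a complete intersection of degrees $2,4,6$ in $\P(1^m,2,2)$, so $\deg t^{m-2}=12$. Formula (\ref{eq:chern}) becomes
$$
c(\cN)=\frac{(1+t)^m}{(1+2t)(1-4t)}=\frac23\cdot\frac{(1+t)^m}{1-4t}+\frac13\cdot\frac{(1+t)^m}{1+2t}.
$$
The coefficient of $t^{m-2}$ in $(1+t)^m/(1-at)$ is $\big((1+a)^m-ma-1\big)/a^2$. Therefore a general fundamental divisor has
$$
\frac{5^m-4m-1}{2}+(-1)^m+2m-1=\frac{5^m-3}{2}+(-1)^m
$$
ordinary double points. For $m=13$ we have $n=22$ and $H_X=-K_X$, and this number is $(5^{13}-5)/2$.
\end{proof}

\begin{rem}
If the smooth base scheme $B$ had dimension less than $n/2$, a general section of $\cN$ would have no zeros and a general fundamental divisor would be smooth (cf.\ \cite{DH}). So our examples lie exactly at the threshold at which a smooth base scheme can force singularities.
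\end{rem}

\begin{thebibliography}{MOS2}

\bibitem[APW]{APW} V. Ancona, T. Peternell and J. Wi\'sniewski, \emph{Fano bundles and splitting theorems on projective spaces and quadrics}, Pacific J. Math. \textbf{163} (1994).

\bibitem[DM]{DM} O. Debarre and L. Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. \textbf{312} (1998).

\bibitem[DH]{DH} S. Diaz and D. Harbater, \emph{Strong Bertini theorems}, Trans. Amer. Math. Soc. \textbf{324} (1991).

\bibitem[Fo]{Fo} R. Fossum, \emph{The divisor class group of a Krull domain}, Springer, 1973.

\bibitem[Fu]{Fu} T. Fujita, \emph{Classification theories of polarized varieties}, Cambridge University Press, 1990.

\bibitem[FHI]{FHI} T. Fukuoka, W. Hara and D. Ishikawa, \emph{Rank two weak Fano bundles on Fano threefolds of Picard rank one}, arXiv:2505.03263.

\bibitem[Gr]{Gr} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

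\bibitem[HL]{HL} H. Hamm and L\^e D. T., \emph{Rectified homotopical depth and Grothendieck conjectures}, The Grothendieck Festschrift, vol.~II, Birkh\"auser, 1990.

\bibitem[He]{He} L. Heuberger, \emph{Anticanonical divisors on Fano fourfolds}, arXiv:1505.02437.

\bibitem[HS]{HS} A. H\"oring and S. A. Secci, \emph{Fano fourfolds with large anticanonical base locus}, arXiv:2309.17029.

\bibitem[HV]{HV} A. H\"oring and C. Voisin, \emph{Anticanonical divisors and curve classes on Fano manifolds}, arXiv:1009.2853.

\bibitem[HK]{HK} J.-M. Hwang and H. Kim, \emph{Varieties of minimal rational tangents on Veronese double cones}, Algebr. Geom. \textbf{2} (2015).

\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973).

\bibitem[Me]{Me} M. Mella, \emph{Existence of good divisors on Mukai manifolds}, arXiv:alg-geom/9611024.

\bibitem[MOS1]{MOS1} R. Mu\~noz, G. Occhetta and L. E. Sol\'a Conde, \emph{On rank 2 vector bundles on Fano manifolds}, arXiv:1104.1490.

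\bibitem[MOS2]{MOS2} R. Mu\~noz, G. Occhetta and L. E. Sol\'a Conde, \emph{A classification theorem on Fano bundles}, arXiv:1204.4793.

\bibitem[PST]{PST} M. Pizzato, T. Sano and L. Tasin, \emph{Effective nonvanishing for Fano weighted complete intersections}, Algebra Number Theory \textbf{11} (2017).

\bibitem[Sh]{Sh} V. V. Shokurov, \emph{Smoothness of the general anticanonical divisor on a Fano 3-fold}, Math. USSR Izv. \textbf{14} (1980).

\bibitem[Ti]{Ti} A. S. Tikhomirov, \emph{The Fano surface of the Veronese double cone}, Math. USSR Izv. \textbf{19} (1982).

\end{thebibliography}

\end{document}
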